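\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\op}{\texttt{[}}
\newcommand{\sep}{\texttt{|}}
\newcommand{\cl}{\texttt{]}}

\begin{document}
\title{Deformation quantization without polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether some polynomial identity, of any degree, can replace associativity in the quantization of a bracket that violates the Jacobi identity. The answer is negative for all star products of Moyal type. This class is defined by a bound on the symbols, and it includes the Kontsevich formula for an arbitrary bivector, the Weyl star products, and the $R$-flux and octonionic products. If the Jacobi identity fails, such a product has no non-trivial identity, and generic functions generate a free non-associative algebra. If cubes of linear functions are unambiguous, any one identity forces associativity on the support of the bracket. For identities that only move parentheses, we prove the corresponding statements for arbitrary star products.
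\end{abstract}

\section{Introduction}\label{sec:intro}
An associative star product \cite{BFFLS} exists for a given bracket if and only if the bracket obeys the Jacobi identity \cite{Kontsevich}. This identity fails for a charged particle in a distribution of magnetic charge \cite{Jackiw}, for open strings in a curved background \cite{CS}, and for closed strings in non-geometric backgrounds \cite{BP,Lust}. Non-associative star products have been built for these systems \cite{CS,MSS1,BL,MSS2,KS}, and also for an arbitrary bivector \cite{KV}. A basic question about them is which law takes over the role of associativity, see \cite{KV,VO,Kup2}.

So far the candidates have been tested one at a time. Kupriyanov \cite{Kup1} derived the Malcev identity for the bracket of an alternative star product. Bojowald, Brahma, B\"uy\"uk\c{c}am and Strobl \cite{BBBS} proved that monopole star products are not alternative, and that the Weyl product for a non-zero monopole density is neither flexible nor power-associative. Vassilevich and Oliveira \cite{VO} showed that alternative and right alternative star products require the Jacobi identity and, under mild conditions, are associative. They also observed that $fg+\lambda\{f,g\}$ is flexible for every bracket. These results concern particular identities of low degree. They leave open whether a weaker law, possibly of very high degree, holds for the products used in physics.

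Here we treat all identities at once. We work with star products of Moyal type, whose symbol is the Moyal exponential times corrections of lower order. The products listed in the first paragraph belong to this class (Sec.\ \ref{sec:moyal}). Our main result, Theorem \ref{Tmain}, says that a product of Moyal type which satisfies any non-trivial polynomial identity quantizes a bracket obeying the Jacobi identity. If moreover $f\star(f\star f)=(f\star f)\star f$ for linear functions $f$, the product is associative on the support of the bracket. For identities that keep the order of the factors, no assumption on the type of the product is needed (Theorem \ref{Torder}). For general identities some assumption involving all orders in $\lambda$ is unavoidable, because every truncated star product has identities (Sec.\ \ref{sec:with}).

The proof separates the orderings of the factors by their Moyal exponentials. For a fixed ordering, we replace the bracketings by words in products and associators and show that the leading symbols of these words have distinct leading monomials (Sec.\ \ref{sec:cocycle}). The pentagon identity, which constrains the leading symbol of the associator, was used for a related purpose in \cite{BBBS}. Operations whose bracketings are all different are studied in \cite{CW}, and a freeness theorem of a similar kind for the symmetrized pre-Lie product is proved in \cite{BeLo}.

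\section{Main definitions}\label{sec:def}
Functions are smooth on $\mathbb{R}^n$ and take values in $\K=\mathbb{R}$ or $\mathbb{C}$. We use the terminology of \cite{VO}. Any bivector field $P$ gives a bracket $\{f,g\}=P(\mathrm{d}f,\mathrm{d}g)$, and its Jacobiator is a trivector field $J$,
\begin{equation*}
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=J(\mathrm{d}f,\mathrm{d}g,\mathrm{d}h).
\end{equation*}
The bracket is \emph{Poisson-Lie} if $J\equiv 0$. A \emph{deformation quantization algebra} (DQA) is the space $C^\infty(\mathbb{R}^n)[[\lambda]]$ with a $\K[[\lambda]]$-bilinear product
\begin{equation}
f\star g=fg+\lambda\{f,g\}+\sum_{r\geq 2}\lambda^rC_r(f,g), \label{star}
\end{equation}
where the $C_r$ are bidifferential operators and the function $1$ is the unit.

The associator $A(f,g,h)=f\star(g\star h)-(f\star g)\star h$ is $\mathcal{O}(\lambda^2)$ by the Leibniz rule, and it vanishes if one argument is constant. Its alternation is the Jacobiator of the star commutator, so that
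\begin{equation}
\sum_{\pi\in S_3}\mathrm{sgn}(\pi)A(f_{\pi(1)},f_{\pi(2)},f_{\pi(3)})=4\lambda^2J(\mathrm{d}f_1,\mathrm{d}f_2,\mathrm{d}f_3)+\mathcal{O}(\lambda^3). \label{alt}
\end{equation}
As in any algebra, it also satisfies the pentagon identity
\begin{equation}
f\star A(g,h,k)-A(f\star g,h,k)+A(f,g\star h,k)-A(f,g,h\star k)+A(f,g,h)\star k=0. \label{pent}
\end{equation}

A \emph{non-trivial identity} of a DQA is a non-zero element of the free non-associative algebra over $\K[[\lambda]]$ that vanishes whenever smooth functions are substituted for the variables. The coefficients may thus depend on $\lambda$. By linearization \cite[Ch.\ 1]{ZSSS}, a DQA with a non-trivial identity has a non-trivial multilinear one. There are $N!\,c_N$ multilinear monomials of degree $N$, where $c_N$ is the number of bracketings of $N$ factors. These Catalan numbers are determined by
\begin{equation}
F=t+F^2,\qquad F=\sum_{N\geq1}c_Nt^N. \label{cat}
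\end{equation}
A multilinear identity is \emph{order preserving} if the variables occur in the same order in all its monomials.

The \emph{symbol} of a formal polydifferential operator $D$ with $N$ arguments is
\begin{equation*}
\sigma_D(x;\xi_1,\dots,\xi_N)=e^{-(\xi_1+\dots+\xi_N)\cdot x}\,D(e^{\xi_1\cdot x},\dots,e^{\xi_N\cdot x}).
\end{equation*}
It is a power series in $\lambda$ whose coefficients are, locally in $x$, polynomials in the covectors $\xi_i$. For a set of indices $I$ we put $\xi_I=\sum_{i\in I}\xi_i$. Let an operator $D'$, with arguments labelled by $I$, be inserted in an argument of $D$ with covector $\eta$. By the Leibniz rule the resulting operator has the symbol
\begin{equation}
\sum_\mu\frac{1}{\mu!}\,\bigl(\partial_\eta^\mu\sigma_D\bigr)\big|_{\eta=\xi_I}\;\partial_x^\mu\sigma_{D'}, \label{comp}
\end{equation}
where $\mu$ runs over multi-indices. Since $A$ vanishes on constants, the trilinear part of $\sigma_A(x;\xi,\eta,\zeta)$ equals $A(\xi\cdot x,\eta\cdot x,\zeta\cdot x)$.

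The symbol of any star product (\ref{star}) can be written as
\begin{equation}
\sigma_\star(x;\xi,\eta)=e^{\lambda P(x)(\xi,\eta)}\Bigl(1+\sum_{r\geq2}\lambda^rR_r(x;\xi,\eta)\Bigr). \label{R}
\end{equation}
We say that the product is of \emph{Moyal type} if the total degrees of the $R_r$ in $(\xi,\eta)$ satisfy
\begin{equation}
2r-\deg R_r>0\quad\mbox{for all } r,\qquad 2r-\deg R_r\to\infty\quad\mbox{as } r\to\infty, \label{type}
\end{equation}
with $\deg 0=-\infty$. The first condition means that $C_r$ has the Moyal principal symbol $P(\xi,\eta)^r/r!$. The second says that only finitely many corrections occur at any given distance from the top order.

In some statements we shall also assume that
\begin{equation}
A(f,f,f)=0\quad\mbox{for all linear functions } f. \label{lin}
\end{equation}
This holds, for instance, if the associator of the coordinates is totally antisymmetric.

\section{Star products of Moyal type}\label{sec:moyal}
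Let us check that condition (\ref{type}) holds for the standard constructions.

\begin{lemma}\label{Lex}
The following star products are of Moyal type.\\
(i) Any product with
\begin{equation}
\sigma_\star=\exp\Bigl(\lambda P(\xi,\eta)+\sum_{r\geq2}\lambda^rS_r\Bigr),\qquad \deg S_r\leq r+1. \label{osc}
\end{equation}
(ii) The product given by the Kontsevich formula \cite{Kontsevich} for an arbitrary bivector.\\
(iii) The Weyl star product of \cite{KV} for an arbitrary bivector. It also satisfies (\ref{lin}).
\end{lemma}
\begin{proof}
In case (i), $R_r$ is a combination of products $S_{r_1}\cdots S_{r_j}$ with $r_1+\dots+r_j=r$ and all $r_i\geq 2$. Hence $\deg R_r\leq r+j\leq 3r/2$, which gives (\ref{type}). We reduce the other two cases to (i).

For (ii) we use the familiar factorization of Kontsevich graphs, cf.\ \cite{CDF}. Split a graph into the components that remain connected after the two ground vertices are removed. The symbol of the corresponding bidifferential operator is a product over the components. So is the integral defining the weight, by the Fubini theorem. Therefore $\log\sigma_\star$ is a sum over graphs with one component. Such a graph with $r$ aerial vertices has $2r$ edges, and at least $r-1$ of them join aerial vertices. At most $r+1$ edges are left to differentiate the arguments, which proves (\ref{osc}). The Jacobi identity plays no role here.

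In case (iii), the coefficient of $\lambda^r$ in the operator $\hat x^i=x^i\star(\,\cdot\,)$ has order at most $r$, and $e^{\xi\cdot x}\star g=\exp(\xi_i\hat x^i)\,g$. Write $e^{t\xi\cdot x}\star e^{\eta\cdot x}=e^{\Phi}$. Then
\begin{equation*}
\partial_t\Phi=\xi_i\,e^{-\Phi}\hat x^ie^{\Phi},\qquad \Phi|_{t=0}=\eta\cdot x.
\end{equation*}
Give $\xi$ and $\eta$ degree $1$, and $\lambda$ degree $-1$. The $\lambda^r$ term of $\hat x^i$ contributes $\lambda^r\xi_i$ times products of at most $r$ derivatives of $\Phi$. Induction on the power of $\lambda$ shows that all terms of $\Phi$ have degree at most $1$. At $t=1$ this is (\ref{osc}). Finally, the Weyl condition gives $f^2\star g=f\star(f\star g)$ for linear $f$. Taking $g=1$ and $g=f$ we get (\ref{lin}).
\end{proof}

The open string product of \cite{CS} is given by the Kontsevich formula. The constant $R$-flux product \cite{MSS1,BL,MSS2} has $\sigma_\star=e^{\lambda P(x)(\xi,\eta)}$. For the octonionic product \cite{Kup1,KS}, $\log\sigma_\star=x\cdot(\lambda^{-1}B(\lambda\xi,\lambda\eta)-\xi-\eta)$ with a power series $B$. Both are of the form (\ref{osc}). By a theorem of Karabegov \cite{Kar}, so is every associative product (\ref{star}) in which $C_r$ has order at most $r$ in each argument.

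\section{Polynomial cocycles}\label{sec:cocycle}
This section contains the algebraic part of the argument. Let $V=\mathbb{C}^n$. A polynomial $a$ on $V^3$ will be called a \emph{cocycle} if it vanishes whenever one argument is zero and
\begin{equation}
a(\eta,\zeta,\theta)-a(\xi+\eta,\zeta,\theta)+a(\xi,\eta+\zeta,\theta)-a(\xi,\eta,\zeta+\theta)+a(\xi,\eta,\zeta)=0. \label{coc}
\end{equation}
The reversed polynomial $\bar a(\xi,\eta,\zeta)=a(\zeta,\eta,\xi)$ is then a cocycle too. We call $a$ \emph{exceptional} if
\begin{equation}
a(\xi,\eta,\zeta)=\ell(\xi)\,\ell'(\eta)\,\ell(\zeta) \label{exc}
\end{equation}
for some linear forms $\ell$ and $\ell'$. The form (\ref{exc}) has zero alternation, and on the diagonal $\xi=\eta=\zeta$ it equals $\ell^2\ell'$. This proves the following.

\begin{lemma}\label{Ltest}
A non-zero cocycle is not exceptional if its trilinear part has a non-zero alternation, or if its trilinear part vanishes on the diagonal.
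\end{lemma}

Given a basis of $V$, order the monomials in the coordinates of one vector first by degree and then lexicographically, the first coordinate being the largest. To order monomials in several vectors, compare the exponents of the last vector, then those of the preceding one, and so on. This order is compatible with multiplication.

\begin{lemma}\label{Llead}
Let $a$ be a non-exceptional cocycle. After a change of basis, and after replacing $a$ by $\bar a$ if necessary, the leading monomial $\xi^\alpha\eta^\beta\zeta^\gamma$ of $a$ satisfies
\begin{equation}
|\alpha|=1,\qquad \beta\neq0,\qquad \gamma\neq0,\qquad\gamma\neq\alpha. \label{abc}
\end{equation}
\end{lemma}
\begin{proof}
The first three conditions hold in any basis. Indeed, $\alpha,\beta,\gamma\neq0$ because $a$ vanishes when an argument is zero. Let $b(\xi,\eta)$ be the coefficient of $\zeta^\gamma$ in $a$, and let $e(\xi)$ be the coefficient of $\eta^\beta$ in $b$. Since $\gamma$ is maximal, the coefficient of $\theta^\gamma$ in (\ref{coc}) reads
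\begin{equation*}
b(\eta,\zeta)-b(\xi+\eta,\zeta)+b(\xi,\eta+\zeta)-b(\xi,\eta)=0.
\end{equation*}
Since $\beta$ is maximal, the coefficient of $\zeta^\beta$ in this equation is $e(\eta)-e(\xi+\eta)+e(\xi)=0$. Hence $e$ is linear and $|\alpha|=1$.

If $a$ or $\bar a$ has degree at least two in its last argument, then $|\gamma|\geq2$ for that cocycle, and we are done. Otherwise $a$ is linear in its first and last arguments. Equation (\ref{coc}) then says that it is linear in the middle one as well.

So let $a$ be trilinear. It suffices to find, for $a$ or for $\bar a$, a vector $v$ with one of the properties
\begin{equation*}
\begin{array}{lll}
\mbox{(I)}& a(v,v,v)=0, & a(\,\cdot\,,v,v)\neq0,\\[2pt]
\mbox{(II)}& a(v,\,\cdot\,,v)=0, & a(\,\cdot\,,\,\cdot\,,v)\neq0.
\end{array}
\end{equation*}
To see this, take $v$ as the first basis vector. In both cases $\zeta^\gamma$ is the first coordinate of $\zeta$, and $b=a(\,\cdot\,,\,\cdot\,,v)$. In case (I), $e=a(\,\cdot\,,v,v)$ does not contain the first coordinate of $\xi$. In case (II), $b$ itself does not contain it. Thus $\alpha\neq\gamma$.

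Suppose that (I) and (II) fail for both $a$ and $\bar a$, and put $q(v)=a(v,v,v)$. As (I) fails, the quadratic forms $v\mapsto a(u,v,v)$ and $v\mapsto a(v,v,u)$ vanish at all zeros of $q$, for every $u$. If $q\neq0$, one of these quadratic forms is non-zero, and it is divisible by each irreducible factor of the cubic $q$. Hence $q$ has a repeated factor, which must be linear. So $\ell^2$ divides $q$ for some linear form $\ell\neq0$, and this is trivially true for $q=0$ as well. For $v\in\ker\ell$ and any $u$ we obtain
\begin{equation*}
0=\partial_uq(v)=a(u,v,v)+a(v,u,v)+a(v,v,u)=a(v,u,v).
\end{equation*}
As (II) fails, it follows that $a(\,\cdot\,,\,\cdot\,,v)=0$ and $a(v,\,\cdot\,,\,\cdot\,)=0$ for all $v\in\ker\ell$. Then $a$ has the form (\ref{exc}), a contradiction.
\end{proof}

A \emph{word} is an expression formed from a letter $z$ by means of a binary operation $u\cdot v$ and a ternary operation $\langle u,v,w\rangle$. Its \emph{length} is the number of letters, which we label $1,\dots,N$ from left to right. Each ternary operation in a word $w$ has arguments occupying three consecutive intervals of labels $I_1,I_2,I_3$. We put
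\begin{equation}
p_w(\xi_1,\dots,\xi_N)=\prod a(\xi_{I_1},\xi_{I_2},\xi_{I_3}), \label{pw}
\end{equation}
where the product runs over all ternary operations in $w$. Their number is denoted by $k(w)$.

\begin{lemma}\label{Lkey}
Let $a$ be a non-exceptional cocycle. For each $N$ there is a set $W_N$ of $c_N$ words of length $N$ whose polynomials $p_w$ are linearly independent.
\end{lemma}
\begin{proof}
If a set of words works for $\bar a$, its mirror image works for $a$. We may therefore assume (\ref{abc}).

Define \emph{prime} and \emph{normal} words recursively. A prime word is either $z$ or $\langle p,u,v\rangle$ with $p$ prime and $u,v$ normal. A normal word is either a prime word or $p\cdot u$ with $p$ prime and $u$ normal. The generating functions $G$ and $F$ of prime and normal words, counted by length, satisfy
\begin{equation*}
G=t+GF^2,\qquad F=G+GF.
\end{equation*}
Thus $G=F/(1+F)$ and $t=G(1-F^2)=F-F^2$. By (\ref{cat}) there are $c_N$ normal words of length $N$. We take them for $W_N$ and show that the leading monomial of $p_w$ determines $w$.

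Encode a normal word as a string $s(w)$ in $z$ and three markers $\op$, $\sep$, $\cl$ by the rules
\begin{equation*}
s(z)=z,\qquad s(p\cdot u)=s(p)\,s(u),\qquad s(\langle p,u,v\rangle)=s(p)\,\op\,s(u)\,\sep\,s(v)\,\cl .
\end{equation*}
The triples of markers are properly nested, and the string determines the word. Indeed, the letters not enclosed in brackets are the initial letters of the prime factors. The string of a prime word other than $z$ ends with $\cl$, and the matching $\op$ and $\sep$ separate its three arguments. Every $\op$ and every $\sep$ is followed directly by a letter. Hence the run of markers after the $i$-th letter consists of $r\geq0$ copies of $\cl$ followed by $y$, where $y$ is empty, $\op$ or $\sep$.

The leading monomial of $a(\xi_{I_1},\xi_{I_2},\xi_{I_3})$ is $\xi_{i_1}^\alpha\xi_{i_2}^\beta\xi_{i_3}^\gamma$, where $i_j=\max I_j$. The three markers of this operation lie in the runs after the letters $i_1$, $i_2$ and $i_3$. Therefore the exponent of $\xi_i$ in the leading monomial of $p_w$ is
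\begin{equation}
r\gamma,\qquad r\gamma+\alpha\qquad\mbox{or}\qquad r\gamma+\beta, \label{exp}
\end{equation}
according as $y$ is empty, $\op$ or $\sep$. By (\ref{abc}), $\alpha$ is not an integer multiple of $\gamma$.

Suppose first that $\alpha=\beta$. Then (\ref{exp}) determines $r$ and tells whether $y$ is empty. So the string is known except for the distinction between $\op$ and $\sep$. Reading from the left, each $\cl$ is matched with the last two unmatched markers before it, which must be $\op$ and $\sep$ in this order. This recovers the string.

Now let $\alpha\neq\beta$. We recover the runs from left to right, so assume that the string is known up to the $i$-th letter. Call an unclosed $\op$ \emph{ready} if its $\sep$ has already occurred. Let $r_0$ be the number of consecutive ready brackets, counted from the innermost unclosed one. In the next run we must have $r\leq r_0$, and $y=\sep$ is possible only if $r=r_0$. Suppose that two such runs $(r,y)$ and $(r',y')$ give the same exponent (\ref{exp}). If $y=y'$, then $r=r'$. Up to interchanging the runs, three cases remain.
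\begin{itemize}
\item $y=\op$ and $y'$ is empty. Then $\alpha=(r'-r)\gamma$, which is impossible.
\item $y=\sep$ and $y'$ is empty. Then $\beta+(r_0-r')\gamma=0$, although $\beta\neq0$ and $r'\leq r_0$.
\item $y=\sep$ and $y'=\op$. Then $\alpha=\beta+(r_0-r')\gamma$, and $|\alpha|=1$ forces $\alpha=\beta$.
\end{itemize}
So the run is determined. The polynomials $p_w$ thus have distinct leading monomials and are linearly independent.
\end{proof}

\section{Order preserving identities}\label{sec:order}
In a DQA a word $w$ of length $N$ defines an operator $D_w(f_1,\dots,f_N)$. It is obtained by substituting $f_i$ for the $i$-th letter, $\star$ for the binary operation and $A$ for the ternary one. This operator is an integer combination of the $c_N$ bracketings of $f_1\star\dots\star f_N$. If the $c_N$ operators $D_w$, $w\in W_N$, are linearly independent over $\K[[\lambda]]$, then so are the bracketings, by comparing dimensions over $\K((\lambda))$.

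\begin{theorem}\label{Torder}
Let an arbitrary DQA satisfy a non-trivial order preserving identity.\\
(a) The bracket is Poisson-Lie.\\
(b) If (\ref{lin}) holds, the DQA is associative.
\end{theorem}
\begin{proof}
Suppose that the conclusion of (a) or (b) fails. Choose a ball $U$ on which $J$ has no zeros in case (a), and on which $A$ is not identically zero in case (b). Let $\lambda^sA_s$ be the lowest non-vanishing order of $A$ on $U$, and let $d$ be the total order of $A_s$ on $U$. In case (a) we have $s=2$ by (\ref{alt}). Choose $x_0\in U$ at which the part of degree $d$ of $\sigma_{A_s}$ is non-zero, and call this polynomial $a$.

The order $\lambda^s$ of (\ref{pent}) shows that $a$ is a cocycle. In particular $d\geq 3$. If $d>3$, then $a$ is not exceptional. If $d=3$, the alternation of $a$ is $4J(x_0)\neq 0$ in case (a), while $a$ vanishes on the diagonal in case (b). By Lemma \ref{Ltest}, $a$ is again not exceptional.

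Take $W_N$ from Lemma \ref{Lkey}. On $U$ we have $D_w=\lambda^{sk(w)}(D_w^0+\mathcal{O}(\lambda))$, where $D_w^0$ is composed of point-wise products and $k(w)$ copies of $A_s$. The terms with $\mu\neq0$ in (\ref{comp}) lower the degree. Hence $D_w^0$ has order at most $dk(w)$, and the part of this degree of its symbol at $x_0$ is $p_w$. Given a non-trivial relation $\sum_w\kappa_w(\lambda)D_w=0$, take the lowest power of $\lambda$ occurring in the series $\lambda^{sk(w)}\kappa_w$, and then the highest degree $dk(w)$ among the words that contribute to it. We get a non-trivial linear relation among the $p_w$, contrary to Lemma \ref{Lkey}. So the bracketings are independent for every $N$, and there is no non-trivial order preserving identity.
\end{proof}

\section{General identities}\label{sec:general}
To separate different orderings we have to keep all powers of $\lambda$ together. Give $\lambda$ the weight $2$, each component of a covector the weight $-1$, and functions of $x$ the weight $0$. The exponential
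\begin{equation*}
E_N=\exp\Bigl(\lambda\sum_{i<j}P(\xi_i,\xi_j)\Bigr)
\end{equation*}
is then homogeneous of weight $0$. We say that an operator $D$ with $N$ arguments has \emph{weight at least $m$} on an open set $U$ if
\begin{equation}
\sigma_D=E_N\sum_{j\geq m}\rho_j\qquad\mbox{on } U, \label{amp}
\end{equation}
where each $\rho_j$ is a \emph{polynomial} in $\lambda,\xi_1,\dots,\xi_N$, homogeneous of weight $j$, with coefficients in $C^\infty(U)$. We call the $\rho_j$ the amplitudes of $D$. Condition (\ref{type}) says exactly that $\star$ has weight at least $0$ and $\rho_0=1$.

\begin{lemma}\label{Lcomp}
Let $D$ and $D'$ have weights at least $m$ and $m'$ on $U$, with amplitudes $\rho_j$ and $\rho'_j$. The operator obtained by inserting $D'$ in $D$ as in (\ref{comp}) has weight at least $m+m'$. Its amplitude of weight $m+m'$ is $\rho_m|_{\eta=\xi_I}\,\rho'_{m'}$.
\end{lemma}
\begin{proof}
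Let $D$ and $D'$ have $N$ and $N'$ arguments. The derivative $\partial_\eta^\mu(E_N\rho_j)$ is $E_N$ times a polynomial of weight $j+|\mu|$. The derivative $\partial_x^\mu(E_{N'}\rho'_{j'})$ is $E_{N'}$ times a polynomial of weight $j'$. Since $P$ is bilinear, $E_N|_{\eta=\xi_I}E_{N'}=E_{N+N'-1}$. So the term of (\ref{comp}) labelled by $(j,j',\mu)$ is $E_{N+N'-1}$ times a polynomial of weight $j+j'+|\mu|$. Each weight receives finitely many terms, and the weight $m+m'$ receives only $(m,m',0)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Tmain}
Let a DQA of Moyal type satisfy a non-trivial polynomial identity.\\
(a) The bracket is Poisson-Lie.\\
(b) If (\ref{lin}) holds, the associator vanishes on the support of $P$. In particular, the DQA is associative if $P\neq0$ on a dense set, or if all $C_r$ vanish outside the support of $P$.
\end{theorem}
\begin{proof}
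Suppose that the conclusion of (a) or (b) fails. Put $U=\{J\neq0\}$ in case (a) and $U=\{P\neq0\}$ in case (b). In both cases $P$ has no zeros on $U$. Also, $A$ is not identically zero on $U$, by (\ref{alt}) in case (a) and by continuity in case (b).

By Lemma \ref{Lcomp}, both terms of the associator have weight at least $0$ and amplitude $1$ in weight $0$. So $A$ has weight at least $1$. Let $\rho_j$ be its amplitudes, let $m$ be the least index for which $\rho_m$ is not identically zero on $U$, and choose $x_0\in U$ with $\rho_m(x_0)\neq0$. Put
\begin{equation*}
a=\rho_m(x_0)\big|_{\lambda=1}.
\end{equation*}
This polynomial is non-zero because $\rho_m$ is homogeneous. Since $A$ vanishes on constants, every $\rho_j$ vanishes when one of its covectors is zero. By Lemma \ref{Lcomp}, the amplitude of weight $m$ in (\ref{pent}) gives (\ref{coc}). Thus $a$ is a cocycle.

All monomials of the $\rho_j$ have degree at least three in the covectors. Hence $\sigma_A$ and $\sum_j\rho_j$ have the same trilinear part, and its $\lambda^r$ term belongs to $\rho_{2r-3}$. In case (a), equation (\ref{alt}) shows that $m=1$ and that the trilinear part of $a$ has the alternation $4J(x_0)\neq0$. In case (b), the trilinear part of $a$ vanishes on the diagonal by (\ref{lin}). So $a$ is not exceptional, by Lemma \ref{Ltest}.

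Take $W_N$ from Lemma \ref{Lkey}. For $w\in W_N$ and $\pi\in S_N$ put
\begin{equation*}
D_{w,\pi}(f_1,\dots,f_N)=D_w(f_{\pi(1)},\dots,f_{\pi(N)}).
\end{equation*}
By Lemma \ref{Lcomp}, the symbol of this operator at $x_0$ is
\begin{equation*}
e^{\lambda Q_\pi}\bigl(\tilde p_{w,\pi}+\mbox{terms of higher weight}\bigr),\qquad Q_\pi=\sum_{i<j}P(x_0)(\xi_{\pi(i)},\xi_{\pi(j)}).
\end{equation*}
Here $\tilde p_{w,\pi}$ is a polynomial of weight $mk(w)$ which equals $p_w(\xi_{\pi(1)},\dots,\xi_{\pi(N)})$ at $\lambda=1$.

Suppose that $\sum_{w,\pi}\kappa_{w,\pi}(\lambda)D_{w,\pi}=0$ is a non-trivial relation over $\K[[\lambda]]$. Let $M$ be the minimum of $2\,\mathrm{ord}_\lambda\kappa_{w,\pi}+mk(w)$ over the non-zero coefficients, and take the part of weight $M$ of the symbol of this relation at $x_0$. In a series of fixed weight each monomial in the covectors occurs with only one power of $\lambda$, so we may set $\lambda=1$. We obtain
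\begin{equation}
\sum_{\pi}e^{Q_\pi}\sum_w\kappa^0_{w,\pi}\,p_w(\xi_{\pi(1)},\dots,\xi_{\pi(N)})=0. \label{rel}
\end{equation}
Here $\kappa^0_{w,\pi}$ is the lowest coefficient of $\kappa_{w,\pi}$ if the pair $(w,\pi)$ attains the minimum $M$, and is zero otherwise. These constants are not all zero.

Since $P(x_0)\neq0$, the forms $P(x_0)(\xi_i,\xi_j)$ with $i<j$ are linearly independent. Each of them enters $Q_\pi$ with a sign that records which of $i,j$ comes first in $\pi(1),\dots,\pi(N)$. Therefore the quadratic forms $Q_\pi$ are pairwise distinct. Exponentials of distinct quadratic forms are linearly independent over the polynomials, so each inner sum in (\ref{rel}) vanishes. By Lemma \ref{Lkey} all $\kappa^0_{w,\pi}$ vanish, a contradiction.

The $N!\,c_N$ operators $D_{w,\pi}$ are thus linearly independent. They lie in the span of the $N!\,c_N$ multilinear monomials, so these are independent as well. As $N$ is arbitrary, the DQA has no non-trivial identity, contrary to the hypothesis.
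\end{proof}

The proof is local, so it applies on a manifold as soon as the product is of Moyal type in a suitable chart. Part (a) used only the amplitudes of weights $0$ and $1$. It therefore remains true if (\ref{type}) is weakened to $\deg R_r\leq2r-1$, with equality for finitely many $r$. Since identities are preserved by isomorphisms, part (a) also covers all products that are gauge equivalent to one of Moyal type.

Together with Lemma \ref{Lex} and the associativity of the Kontsevich product for Poisson-Lie brackets \cite{Kontsevich}, the theorem gives a dichotomy for the two general constructions.

\begin{corollary}
For every bivector, each of the Kontsevich and Weyl star products is either associative or has no non-trivial identity. The $R$-flux product with $R\neq0$ and the octonionic product have no non-trivial identity.
\end{corollary}

The absence of identities is already visible on a single generic function.

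\begin{corollary}\label{Cfree}
Let a DQA be of Moyal type with $J\not\equiv0$, and let $l\geq1$. For all $(f_1,\dots,f_l)$ in a dense $G_\delta$ subset of $C^\infty(\mathbb{R}^n)^l$, the $\K[[\lambda]]$-subalgebra generated by $f_1,\dots,f_l$ is free non-associative on these generators. In particular, for generic $f$ the $c_N$ bracketings of $f\star\dots\star f$ are linearly independent for every $N$.
\end{corollary}
\begin{proof}
For distinct monomials $t_1,\dots,t_M$ in $l$ variables consider
\begin{equation*}
T=\sum_{\pi\in S_M}\mathrm{sgn}(\pi)\,t_{\pi(1)}\bigl(t_{\pi(2)}(\cdots t_{\pi(M)})\bigr).
\end{equation*}
Its terms are distinct monomials, so $T\neq0$, and by Theorem \ref{Tmain} it is not an identity. Hence, for some point $x$, some coefficient in the $\lambda$-expansion of $T(f_1,\dots,f_l)(x)$ is a non-zero polynomial in finitely many derivatives of the $f_i$ at $x$. This polynomial is non-zero on an open dense set of tuples. For such tuples the values of the $t_i$ are linearly independent, because $T$ is alternating in the $t_i$ and the DQA is a torsion-free $\K[[\lambda]]$-module. There are countably many finite sets of monomials, and the Baire theorem finishes the proof.
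\end{proof}

Some associativity may survive under the integral sign. The $R$-flux product satisfies
\begin{equation}
\int f\star g=\int f g,\qquad \int A(f,g,h)=0 \label{cyc}
\end{equation}
for compactly supported functions, see \cite{MSS2,Kup2}. No further law of this kind exists.

\begin{corollary}\label{Ccyc}
Let a DQA of Moyal type with $J\not\equiv0$ satisfy (\ref{cyc}) for some volume form. Then every multilinear identity valid under the integral, for compactly supported functions, follows from $\int f\star g=\int g\star f$ and $\int A(f,g,h)=0$.
\end{corollary}
\begin{proof}
Using these two rules, move the factors of each monomial away from the variable $f_0$, one at a time. The identity takes the form $\int f_0\star T(f_1,\dots,f_N)=0$. By the first equation in (\ref{cyc}), $T$ vanishes on compactly supported functions, and by locality on all functions. Theorem \ref{Tmain} shows that $T$ is the zero polynomial.
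\end{proof}

\section{Star products with identities}\label{sec:with}
Theorem \ref{Tmain} fails for arbitrary DQAs, as the flexible product $fg+\lambda\{f,g\}$ of \cite{VO} shows. A counting argument in the style of Regev \cite{Regev} gives many more such examples.

\begin{lemma}\label{Lbound}
If the orders of the operators $C_r$ are bounded, the DQA has a non-trivial identity.
\end{lemma}
\begin{proof}
Write $f\star g=\sum_{s=1}^Mb_s\,\partial^{\mu_s}f\,\partial^{\nu_s}g$ with $b_s\in C^\infty(\mathbb{R}^n)[[\lambda]]$ and $|\mu_s|+|\nu_s|\leq d$. By the Leibniz rule, each multilinear monomial of degree $N$ is an integer combination of expressions
\begin{equation*}
\partial^{\tau_1}b_{s_1}\cdots\partial^{\tau_{N-1}}b_{s_{N-1}}\;\partial^{\omega_1}f_1\cdots\partial^{\omega_N}f_N
\end{equation*}
with at most $dN$ derivatives in total. There are at most $M^N2^{(d+2n)N}$ such expressions. For large $N$ this is less than $N!$, so the monomials are linearly dependent.
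\end{proof}

In particular, truncating a star product on $\mathbb{R}^n$ whose $C_r$ have finite order always produces identities. Hence (\ref{type}) cannot be replaced by a condition on finitely many $C_r$.

The second condition in (\ref{type}) cannot be dropped from part (b) of Theorem \ref{Tmain}. Let $*$ be the Moyal product of a constant bivector $P\neq0$, and consider the quasi-associative product in the sense of Albert \cite{Albert},
\begin{equation*}
f\star g=(1+\lambda)\,f*g-\lambda\,g*f.
\end{equation*}
Here $\deg R_r=2r-2$ for all $r\geq2$, and $A(f,g,h)=\lambda(1+\lambda)[g,[f,h]_*]_*$. This DQA is flexible and satisfies (\ref{lin}), but it is not associative.

\section{Conclusions}
For star products of Moyal type, no polynomial identity can serve as a weak form of associativity once the Jacobi identity fails. In this case the algebra generates the variety of all non-associative algebras. This applies to the Kontsevich and Weyl quantizations of magnetic charge distributions and non-geometric fluxes. Identities that only move parentheses are excluded for every quantization of such brackets. Conditions under the integral sign, of the kind discussed in \cite{MSS2,Kup2}, remain possible, and for products obeying (\ref{cyc}) Corollary \ref{Ccyc} lists all of them.

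Two questions are left open. We do not know whether assumption (\ref{lin}) can be removed from parts (b) of Theorems \ref{Torder} and \ref{Tmain}; it serves only to exclude the cocycles (\ref{exc}). We also do not know whether the first condition in (\ref{type}) alone is enough for part (a) of Theorem \ref{Tmain}.

\end{document}
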